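# A short proof of first-order weak convergence of the Wong–Zakai scheme for Marcus SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosenkova, Kulik and Pavlyukevich proved that the Wong–Zakai scheme for a Lévy-driven Marcus equation has weak order one. We give a short proof, in every dimension and under weaker hypotheses. A Lie bracket identity shows that the one-step operators of the scheme satisfy $S_tS_s=S_{t+s}+O(st)$. This estimate treats drift, diffusion and jumps together, and needs only three derivatives of the test function. We control these derivatives by finite differences, without differentiating the stochastic flow.

## 1. Introduction

### Setting

Let $W$ be an $m$-dimensional Brownian motion. Let $Z$ be an independent $m$-dimensional Lévy process with triplet $(0,0,\nu)$, for the truncation $|z|\le1$, and compensated jump measure $\tilde N$. Consider the Marcus equation in $\mathbb R^d$
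$$dX=a(X)\,dt+b(X)\circ dW+c(X)\diamond dZ,\qquad X_0=x .$$
Write $b_j,c_j$ for the columns of $b,c$. For $y=(\tau,w,z)\in\mathbb R^{1+2m}$ put
$$V_y=a\tau+bw+cz=\sum_i y_iV_i,\qquad Y_t=(t,W_t,Z_t),$$
and let $\Phi_y$ be the time-one flow of the vector field $V_y$. We identify $z$ with $(0,0,z)$ and set $\gamma_z(x)=\Phi_z(x)-x$.

The Marcus equation is defined by its Itô form. Our hypotheses allow all jumps to be compensated, so this form is
$$dX_t=\alpha(X_t)\,dt+b(X_t)\,dW_t+\int\gamma_z(X_{t-})\,\tilde N(dt,dz),\tag{1}$$
$$\alpha=a+\tfrac12\sum_j(Db_j)b_j+\int\big(\gamma_z-\mathbf 1_{|z|\le1}V_z\big)\,\nu(dz).$$
The Wong–Zakai scheme with step $h$ is
$$\bar X_0=x,\qquad \bar X_{(k+1)h}=\Phi_{Y_{(k+1)h}-Y_{kh}}(\bar X_{kh}).$$
Finally, let $\kappa=\sup_{x,\,|z|\le1}\|DV_z(x)\|$, in operator norm. This is the constant $\|Dc\|$ of [KKP].

### The known result

The main theorem of Kosenkova, Kulik and Pavlyukevich [KKP, Theorem 2.4] has the following hypotheses.

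- The coefficients $a,b,c$ are $C^4$, with bounded derivatives of orders 1 to 4.
- The products $|b|\,|D^kb|$ and $|c|\,|D^kc|$ are bounded for $k=2,3,4$.
- $\int_{|z|>1}|z|^3e^{8\kappa|z|}\,\nu(dz)<\infty$.

Its conclusion is that, for $f\in C_b^4$ and $nh\le T$,
$$|\mathbf E f(X_{nh})-\mathbf E f(\bar X_{nh})|\le C(T,f)\,(1+|x|^4)\,nh^2.\tag{2}$$
The factor $1+|x|^4$ is not displayed in the statement in [KKP]. It appears in the proof there, and in the restatement by Pavlyukevich and Thipyarat [PT, Section 2], who study strong convergence. Section 7 shows that the statement is false with a constant independent of $x$.

To my knowledge, [KKP] contains the only earlier proof of (2). It is written out for $d=m=1$ and has four main parts:

1. term-by-term estimates of the squares of two integro-differential generators;
2. a separate analysis of time steps containing exactly one large jump;
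3. moment bounds for four derivatives of the stochastic flow, followed by a perturbation series for the large jumps;
4. bounds for the derivatives of $\Phi_y$ in $y$ up to order four.

### What is new

Let $\mathcal B$ be the class of $C^3$ maps whose derivatives of orders 1, 2, 3 are bounded. The maps themselves may be unbounded. Put $\|f\|_3=\max_{0\le k\le3}\|D^kf\|_\infty$. We assume:

**(H1)** The maps $a$, $b$, $c$, $\sum_j(Db_j)b_j$ and all $(Dc_i)c_j$ belong to $\mathcal B$.

**(H2)** $\int_{|z|>1}|z|^3e^{6\kappa|z|}\,\nu(dz)<\infty$.

**Theorem.** *Assume (H1) and (H2), and let $T>0$. There is a constant $C$ such that for all $f\in C_b^3(\mathbb R^d)$, $x\in\mathbb R^d$, $n\in\mathbb N$ and $h>0$ with $nh\le T$,*
$$|\mathbf E f(X_{nh})-\mathbf E f(\bar X_{nh})|\le C\,\|f\|_3\,(1+|x|^3)\,nh^2 .$$
*If $a,b,c$ are bounded, the factor $1+|x|^3$ can be omitted.*

The hypotheses of [KKP] imply (H1), by the Leibniz rule, and they clearly imply (H2). So the theorem contains (2).

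The main contribution is the simpler proof. One bracket identity replaces parts 1 and 2 above. One Gronwall estimate for finite differences replaces part 3. In part 4, growth bounds for two derivatives suffice.

Several ideas have precedents. Telescoping against the exact semigroup is classical [TT]. Hocquet and Vogler [HV] used an almost-semigroup property to study weak approximation with continuous noise and smooth bounded vector fields. They obtain it from Taylor expansions and expected signatures. Our bracket identity is a variant of the exact error formulas for splitting methods [JL, AHKT]. Moment estimates for differences of solutions come from the theory of stochastic flows [K].

### Tools

We use Itô's formula, Gronwall's lemma, smooth dependence of ODEs on parameters, and the following standard facts. Throughout, $\lesssim$ and $O(\cdot)$ hide constants depending only on $T$, the dimensions, $a,b,c$ and $\nu$. Times of stochastic processes lie in $[0,T]$.

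**(F1)** A real Lévy process $L$ with bounded jumps satisfies $\mathbf Ee^{\beta L_t}=e^{t\psi(\beta)}$, with $\psi(\beta)$ finite for every real $\beta$ [S, Theorem 25.17].

**(F2)** Suppose $\alpha$ and $b$ are Lipschitz and $x\mapsto\gamma_\cdot(x)$ is a Lipschitz map into $L^2(\nu)$. Then (1) has a unique strong solution $X^x$. It is Markov, and $\mathbf E|X_t^x-x|^2\lesssim t(1+|x|^2)$. See [K, Section 3] and [A, Chapter 6].

**(F3)** If $dU=g_1\,dt+g_2\,dW+\int g_3\,\tilde N(dt,dz)$, with predictable integrands and deterministic $U_0$, then for fixed $p\ge2$
$$\mathbf E|U_t|^p\lesssim|U_0|^p+\mathbf E\int_0^t\Big(|g_1|^p+|g_2|^p+\|g_3\|_{L^2(\nu)}^p+\|g_3\|_{L^p(\nu)}^p\Big)ds .$$
This is Kunita's inequality [K, Theorem 2.11] combined with Hölder's inequality.

No result of [KKP] is used.

## 2. Proof of the theorem from four estimates

Define
$$P_tu(x)=\mathbf Eu(X_t^x),\qquad S_tu(x)=\mathbf Eu(\Phi_{Y_t}(x)),\qquad \rho(x)=(1+|x|^2)^{1/2}.$$
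Then $P_t$ is a semigroup and $\mathbf Ef(\bar X_{nh})=S_h^nf(x)$. Let $\mathcal U$ be the closure of $\{u\in C^3:\|u\|_3\le1\}$ in the supremum norm.

**Lemma 1 (moments).** $S_t\rho^3\le(1+Ct)\rho^3$.

**Lemma 2 (almost a semigroup).** *For $u\in\mathcal U$,*
$$|S_tS_su-S_{t+s}u|\lesssim st\,\rho^3 .$$
*If $a,b,c$ are bounded, $\rho^3$ can be omitted.*

**Lemma 3 (regularity).** *There is $C$ such that $P_tf\in C\,\mathcal U$ whenever $\|f\|_3\le1$ and $t\le T$.*

**Lemma 4 (same generator).** *As $\delta\to0$, we have $|P_\delta u-S_\delta u|\le o(\delta)\,\rho^3$, uniformly in $x$ and in $u\in\mathcal U$.*

The operators $P_t$ and $S_t$ are contractions in the supremum norm. It therefore suffices to prove Lemmas 2 and 4 for $u\in C^3$ with $\|u\|_3\le1$.

**Proof of the theorem.** Let $\|f\|_3\le1$ and $0\le r\le T-h$. Split one step into $\ell$ pieces of length $\delta=h/\ell$. Telescoping gives
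$$(P_h-S_h)P_rf=\sum_{j=0}^{\ell-1}\Big[S_{j\delta}(P_\delta-S_\delta)+\big(S_{j\delta}S_\delta-S_{(j+1)\delta}\big)\Big]P_{r+h-(j+1)\delta}f .$$
By Lemma 3, each square bracket acts on a function in $C\,\mathcal U$. By Lemmas 1, 2 and 4, each summand is $\lesssim(o(\delta)+h\delta)\rho^3$ in absolute value. Letting $\ell\to\infty$ yields
$$|(P_h-S_h)P_rf|\lesssim h^2\rho^3.\tag{3}$$
Lemma 1 gives $S_h^k\rho^3\le e^{CT}\rho^3$ for $kh\le T$. Hence
$$|P_{nh}f-S_h^nf|=\Big|\sum_{k=0}^{n-1}S_h^k(P_h-S_h)P_{(n-1-k)h}f\Big|\lesssim nh^2\rho^3 .$$
Only the terms estimated by Lemma 2 survive the limit $\ell\to\infty$. So for bounded coefficients, $\rho^3$ can be omitted in (3) and in the conclusion. ∎

## 3. Moments

Put $\lambda(y)=C_0(|\tau|+|w|)+\kappa|z|$, with $C_0$ so large that
$$\|DV_y\|_\infty\le\lambda(y),\qquad \|D^2V_y\|_\infty+\|D^3V_y\|_\infty\lesssim\lambda(y).$$
The second bound also holds when $\kappa=0$, since $c$ is then constant. Define
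$$M(y)=(1+|y|)e^{2\lambda(y)},\qquad \omega(y)=(1\wedge|y|^2)\,M(y)^3 .$$
Then $M(y+y')\le M(y)M(y')$, and (H2) says that $I:=\int_{|z|>1}M(z)^3\nu(dz)$ is finite. We claim that
$$|\mathbf EY_t|\lesssim t,\qquad \mathbf E\,\omega(Y_t)\lesssim t,\qquad \mathbf EM(Y_t)^3\lesssim1.\tag{4}$$

The first bound holds because $\mathbf EY_t=t\,\mathbf EY_1$. The third follows from the second, since $M^3\lesssim1+\omega$.

For the second, let $Y'$ be $Y$ with its jumps larger than 1 removed. For large $\beta$ we have $\omega(y)\lesssim\sum_i(\cosh\beta y_i-1)$. So (F1) gives $\mathbf E\,\omega(Y_t')\lesssim t$, and hence $\mathbf EM(Y'_t)^3\lesssim1$. The removed jumps form an independent compound Poisson process. By submultiplicativity of $M$,
$$\mathbf E\,\omega(Y_t)\le\mathbf E\,\omega(Y'_t)+\mathbf EM(Y_t')^3\sum_{k\ge1}\frac{(tI)^k}{k!}\lesssim t .$$
This proves (4).

**Proof of Lemma 1.** Put $v=\Phi_y(x)-x$. Gronwall's lemma gives
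$$|v|\lesssim\rho(x)|y|e^{\lambda(y)},\qquad\text{and hence}\qquad |v-V_y(x)|\lesssim\rho(x)|y|^2e^{\lambda(y)}.\tag{5}$$
By Taylor's formula,
$$\begin{aligned}\rho^3(x+v)&\le\rho^3(x)+D(\rho^3)(x)\,v+C\big(\rho(x)|v|^2+|v|^3\big)\\&\le\rho^3(x)+D(\rho^3)(x)\,V_y(x)+C'\rho^3(x)\,\omega(y).\end{aligned}$$
The middle term is linear in $y$, with coefficients $O(\rho^3(x))$. Substitute $y=Y_t$, take expectations and use (4). ∎

## 4. The bracket identity: proof of Lemma 2

Fix $x$ and $u$ with $\|u\|_3\le1$. We will construct $C^2$ functions $G_{ij}$ such that
$$u(\Phi_\xi\Phi_y(x))-u(\Phi_{y+\xi}(x))=\sum_{i,j}y_i\,\xi_j\,G_{ij}(y,\xi),\tag{6}$$
$$|\partial^kG_{ij}(y,\xi)|\lesssim\big(\rho(x)M(y)M(\xi)\big)^{k+1},\qquad k=0,1,2.\tag{7}$$
Here $\partial^k$ denotes any partial derivative of order $k$ in $(y,\xi)$. After averaging, the factors $y_i$ and $\xi_j$ will produce the factors $t$ and $s$.

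**Step 1: the identity.** For $\theta\in[0,1]$, let $(p_r)_{0\le r\le2}$ solve
$$\dot p_r=V_{v_r}(p_r),\qquad p_0=x,\qquad v_r=\begin{cases}\theta y,&r<1,\\(1-\theta)y+\xi,&r\ge1.\end{cases}$$
The endpoint $p_2$ equals $\Phi_{y+\xi}(x)$ for $\theta=0$ and $\Phi_\xi\Phi_y(x)$ for $\theta=1$. Write $A_r=DV_{v_r}(p_r)$, and for $r\in[1,2]$ set
$$\zeta_r=\partial_\theta p_r-(2-r)V_y(p_r).$$
Then $\zeta_2=\partial_\theta p_2$. Also $\zeta_1=0$, because $p_1=\Phi_{\theta y}(x)$. On $[1,2]$ we have $\frac d{dr}\partial_\theta p_r=A_r\partial_\theta p_r-V_y(p_r)$, and therefore
$$\dot\zeta_r=A_r\zeta_r+(2-r)\big[(DV_{v_r})V_y-(DV_y)V_{v_r}\big](p_r).$$
The part $(1-\theta)y$ of $v_r$ cancels in the square bracket. What remains is $\sum y_i\xi_jB_{ij}$, where
$$B_{ij}=(DV_j)V_i-(DV_i)V_j$$
is the Lie bracket. Thus $\zeta=\sum y_i\xi_j\eta^{ij}$, where
$$\dot\eta_r^{ij}=A_r\eta^{ij}_r+(2-r)B_{ij}(p_r),\qquad\eta_1^{ij}=0.\tag{8}$$
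Integrating $\partial_\theta\,u(p_2)$ over $\theta$ proves (6), with
$$G_{ij}=\int_0^1Du(p_2)\,\eta_2^{ij}\,d\theta.\tag{9}$$

**Step 2: the bounds.** Put
$$\mu_r=1+\lambda(v_r),\qquad R_r=R_0\exp\Big(2\int_0^r\mu_q\,dq\Big),\qquad R_0=\rho(x)(1+|y|+|\xi|).$$
Then $1\le R_r\lesssim\rho(x)M(y)M(\xi)$. Since $|\dot p_r|\le\lambda(v_r)|p_r|+C|v_r|$, Gronwall's lemma gives $|p_r|\lesssim R_r$. By (H1),
$$V_i(p_r)=O(R_r),\qquad (D^kB_{ij})(p_r)=O(R_r)\quad(k=0,1,2).\tag{10}$$

All further bounds follow from one rule.

> If $\chi$ starts at $0$ and $\dot\chi=A\chi+O(\mu R^k)$ with $k\ge1$, then $\chi=O(R^k)$.

Indeed, $\|A\|\le\mu$ and $\dot R=2\mu R$, so
$$|\chi_r|\lesssim\int_0^r(R_r/R_q)^{1/2}R_q^{k-1}\dot R_q\,dq\lesssim R_r^k.$$

We apply the rule as follows. Note that $\partial v$ is bounded and $\partial^2v=0$.

- We have $\frac d{dr}\partial p=A\,\partial p+V_{\partial v}(p)$, so $\partial p=O(R)$. The chain rule gives $\partial A=O(\mu R)$.
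- Differentiating again gives $\frac d{dr}\partial^2p=A\,\partial^2p+O(\mu R^2)$, so $\partial^2p=O(R^2)$. The chain rule gives $\partial^2A=O(\mu R^2)$.
- These bounds and (10) give $\partial^k[B_{ij}(p)]=O(R^{k+1})$ for $k\le2$. Differentiating (8), we get
$$\frac d{dr}\partial^k\eta^{ij}=A\,\partial^k\eta^{ij}+O\Big(R^{k+1}+\sum_{l=1}^k\mu R^l\,|\partial^{k-l}\eta^{ij}|\Big).$$
So $\partial^k\eta^{ij}=O(R^{k+1})$, successively for $k=0,1,2$.

Now (7) follows from (9) and the Leibniz rule. Taking $\theta=0$ and $\xi=0$, we also record that
$$|\partial_y^k\Phi_y(x)|\lesssim(\rho(x)M(y))^k,\qquad k=1,2.\tag{11}$$
If $a,b,c$ are bounded, then (10) already holds with $R_0=1$. In that case $\rho$ can be replaced by 1 throughout this section.

**Step 3: averaging.** Suppose that $H\in C^1$ satisfies $|H|\le\Lambda M^2$ everywhere and $|DH|\le\Lambda$ on the unit ball. Then $|y_i(H(y)-H(0))|\lesssim\Lambda\,\omega(y)$. So (4) gives
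$$|\mathbf E[Y_t^iH(Y_t)]|\lesssim\Lambda t.\tag{12}$$

Put $H_{ij}(y)=\mathbf E[Y_s^jG_{ij}(y,Y_s)]$. By (4) and (7), we may differentiate once under the expectation. Apply (12) to $G_{ij}(y,\cdot)$ and to $\partial_yG_{ij}(y,\cdot)$, using (7). This gives
$$|H_{ij}(y)|\lesssim s\rho^2(x)M(y)^2\ \text{ for all }y,\qquad |DH_{ij}(y)|\lesssim s\rho^3(x)\ \text{ for }|y|\le1 .$$
Since $Y$ has stationary independent increments, (6) and one more application of (12) yield
$$|S_tS_su(x)-S_{t+s}u(x)|=\Big|\sum_{i,j}\mathbf E[Y_t^iH_{ij}(Y_t)]\Big|\lesssim st\,\rho^3(x).\qquad∎$$

## 5. Finite differences: proof of Lemma 3

For $F\in\mathcal B$ and $k=1,2,3$, write $[F]_k=\max_{1\le j\le k}\|D^jF\|_\infty$.

**Step 1: the coefficients of (1).** We claim that
$$[\gamma_z]_k\lesssim e^{k\kappa|z|}-1\quad(k=1,2,3),\qquad\alpha\in\mathcal B.\tag{13}$$
Let $\lambda=\kappa|z|$ and $J_k(r)=D^k\Phi_{rz}(x)$. The variational equation gives $\|J_1(r)-\mathrm{Id}\|\le e^{\lambda r}-1$. For $k=2,3$ we have $J_k(0)=0$ and, by the chain rule and induction,
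$$\dot J_k=DV_z(\Phi_{rz}(x))\,J_k+O(\lambda e^{k\lambda r}).$$
Therefore $|J_k(r)|\lesssim\int_0^re^{\lambda(r-q)}\lambda e^{k\lambda q}\,dq\le e^{k\lambda r}-1$. This proves the first claim.

Next, Taylor's formula along the flow gives
$$\gamma_z-V_z=\int_0^1(1-r)\,\big((DV_z)V_z\big)\circ\Phi_{rz}\,dr .$$
By (H1), it follows that $[\gamma_z-V_z]_3\lesssim|z|^2$ for $|z|\le1$. Together with the first claim, (5) and (H2), this gives $\alpha\in\mathcal B$. These bounds also verify the hypotheses of (F2).

**Step 2: a discrete chain rule.** For a quadruple $\mathbf x=(x_0,x_1,x_2,x_3)$, define
$$\Delta^1\mathbf x=x_1-x_0,\qquad\Delta^2\mathbf x=x_2-2x_1+x_0,\qquad\Delta^3\mathbf x=x_3-3x_2+3x_1-x_0,$$
$$\Gamma(\mathbf x)=|\Delta^1\mathbf x|^6+|\Delta^2\mathbf x|^3+|\Delta^3\mathbf x|^2 .$$
Let $F\in\mathcal B$ act on quadruples entry by entry. Then
$$|\Delta^kF(\mathbf x)|\lesssim[F]_k\,\Gamma(\mathbf x)^{k/6},\qquad k=1,2,3.\tag{14}$$
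To see this, put $g=\Gamma(\mathbf x)^{1/6}$, so that $|\Delta^j\mathbf x|\le g^j$.

If $g\ge1$, then $|x_j-x_0|\lesssim g^k$ for $j\le k$, and the Lipschitz bound for $F$ suffices.

If $g<1$, use Newton's polynomial $\pi(s)=x_0+\sum_{j=1}^k\binom sj\Delta^j\mathbf x$. It satisfies $\pi(j)=x_j$ for $0\le j\le k$, and $|\pi^{(j)}|\lesssim g^j$ on $[0,k]$ for $j\ge1$. Hence $|(F\circ\pi)^{(k)}|\lesssim[F]_k\,g^k$ on $[0,k]$. Now (14) follows from
$$\Delta^kF(\mathbf x)=\int_{[0,1]^k}(F\circ\pi)^{(k)}(s_1+\dots+s_k)\,ds .$$

**Step 3: four coupled solutions.** Fix $x,v\in\mathbb R^d$. Let $\mathbf X_t=(X_t^{x+jv})_{j=0}^3$, with all four solutions driven by the same noise. Put $\Gamma_t=\Gamma(\mathbf X_t)$, so that $\Gamma_0=|v|^6$.

The process $\Delta^k\mathbf X$ has Itô coefficients $\Delta^k\alpha(\mathbf X)$, $\Delta^kb(\mathbf X)$ and $\Delta^k\gamma_z(\mathbf X_-)$. By (13) and (H2), the function $z\mapsto[\gamma_z]_k$ lies in $L^2(\nu)\cap L^{6/k}(\nu)$.

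Stop at $\sigma=\inf\{t:\Gamma_t>K\}$. Apply (F3) with $p=6/k$, use (14), and sum over $k=1,2,3$. The result is
$$\mathbf E[\Gamma_t\mathbf 1_{t<\sigma}]\le\mathbf E\,\Gamma_{t\wedge\sigma}\lesssim|v|^6+\int_0^t\mathbf E[\Gamma_s\mathbf 1_{s<\sigma}]\,ds .$$
Gronwall's lemma and $K\to\infty$ give $\mathbf E\,\Gamma_t\lesssim|v|^6$. Applying (14) to $f$ and using Jensen's inequality, we obtain
$$\Big|\sum_{j=0}^k(-1)^{k-j}\binom kjP_tf(x+jv)\Big|=|\mathbf E\,\Delta^kf(\mathbf X_t)|\lesssim|v|^k,\qquad k=1,2,3 .$$

These bounds are uniform in $x$, so they also hold for every mollification $u_\varepsilon$ of $P_tf$. Dividing by $|v|^k$ and letting $v\to0$ bounds the $k$-th directional derivatives of $u_\varepsilon$. Also $|u_\varepsilon|\le1$. By polarization, $\|u_\varepsilon\|_3\lesssim1$. Finally, the case $k=1$ shows that $P_tf$ is Lipschitz, so $u_\varepsilon\to P_tf$ uniformly. ∎

## 6. The generators agree: proof of Lemma 4

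Let $\|u\|_3\le1$ and $F(x,y)=u(\Phi_y(x))$. Apply the generator of $Y$ in the variable $y$:
$$\Psi(x,y)=\partial_\tau F+\tfrac12\sum_j\partial_{w_j}^2F+\int\big(F(x,y+z)-F(x,y)-\mathbf 1_{|z|\le1}\,z\cdot\nabla_zF(x,y)\big)\nu(dz).$$
We need three properties of $\Psi$.

*Value at $y=0$.* We have $\Phi_y(x)=x+V_y(x)+\frac12((DV_y)V_y)(x)+o(|y|^2)$. Hence
$$\Psi(\cdot,0)=Du\Big(a+\tfrac12\sum_j(Db_j)b_j\Big)+\tfrac12\sum_jD^2u[b_j,b_j]+\int\big(u\circ\Phi_z-u-\mathbf 1_{|z|\le1}Du\,V_z\big)\nu(dz).$$
This is the generator of (1) applied to $u$.

*Growth.* By (11), Taylor's formula for $|z|\le1$, and the bound $|F|\le1$ for $|z|>1$, we have $|\Psi(x,y)|\lesssim\rho(x)^2M(y)^2$.

*Equicontinuity.* The map $(x,y)\mapsto\Phi_y(x)$ is $C^3$. So if the integral is restricted to $|z|\le L$, with $L\ge1$, then $\Psi$ is locally Lipschitz, uniformly in $u$. The omitted part is at most $2\nu(|z|>L)$. Hence, as $u$ varies, the functions $\Psi$ are equicontinuous on compact sets.

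Itô's formula for $u(X_t^x)$ and for $F(x,Y_t)$ gives
$$P_\delta u(x)-S_\delta u(x)=\int_0^\delta\mathbf E\big[\Psi(X^x_t,0)-\Psi(x,Y_t)\big]\,dt.\tag{15}$$
Here localization is removed by dominated convergence, using $|u|\le1$, the growth bound, (F2) and (4). The same bounds show that (15) is $O(\delta\rho(x)^2)$.

Fix $\varepsilon>0$. If $\rho(x)>1/\varepsilon$, then (15) is $O(\varepsilon\delta\rho(x)^3)$. On the compact set $\{\rho\le1/\varepsilon\}$, equicontinuity and the growth bound give
$$|\Psi(x',0)-\Psi(x,y)|\le\varepsilon+C_\varepsilon\big(|x'-x|^2+\omega(y)\big)\qquad\text{for all }x',y,$$
with $C_\varepsilon$ independent of $u$ and $x$. By (F2) and (4), the absolute value of (15) is then at most $\varepsilon\delta+C_\varepsilon'\delta^2$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

This completes the proof of the theorem.

## 7. The bound must depend on the initial point

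This section is not used above. It shows that the weight in (2) cannot simply be deleted.

**Proposition.** *Let $d=m=1$, $a(x)=x$, $b(x)=\sin x$, $c=0$, $\nu=0$ and $f=\cos$. These data satisfy the hypotheses of [KKP]. For every $n\ge1$ and $h=1/n$,*
$$\sup_x|\mathbf Ef(X_1)-\mathbf Ef(\bar X_1)|\ge1-e^{-(e^2-1)/8}>0 .$$

*Proof.* Let $x\to\infty$ along the points $2\pi k/e$, $k\in\mathbb N$. For piecewise continuous $g$ and $j=1,2$, the Riemann–Lebesgue lemma gives
$$\int_0^1g(s)\exp\big(\mathrm ij(xe^s+U_s)\big)\,ds\to0\tag{16}$$
for each $U\in C[0,1]$. These integrals are Lipschitz in $U$, uniformly in $x$. So the convergence is uniform on compact subsets of $C[0,1]$.

Let $W^h$ be the polygonal interpolation of $W$. At the grid points the scheme equals $xe^t+\bar U_t$, where
$$\bar U_t=\int_0^te^{t-s}\sin(xe^s+\bar U_s)\,\dot W^h_s\,ds .$$
For a fixed Brownian path, the functions $\bar U$ are bounded and Lipschitz uniformly in $x$. By (16), $\bar U_1\to0$. Hence $\mathbf E\cos\bar X_1=\mathbf E\cos\bar U_1\to1$.

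The exact solution is $X_t=xe^t+U_t$, where
$$U_t=\int_0^te^{t-s}\sin X_s\,dW_s+\tfrac14\int_0^te^{t-s}\sin2X_s\,ds .$$
The integrands are bounded, so the laws of $U$ are tight in $C[0,1]$. By (16), the second integral at $t=1$ tends to 0 in probability. Also by (16), the martingale $Q_t=\int_0^te^{1-s}\sin X_s\,dW_s$ satisfies
$$\langle Q\rangle_1=\tfrac12\int_0^1e^{2(1-s)}(1-\cos2X_s)\,ds\to\frac{e^2-1}{4}$$
in probability, and $\langle Q\rangle_1$ is uniformly bounded. Since $\mathbf E\exp(\mathrm iQ_1+\frac12\langle Q\rangle_1)=1$, it follows that $\mathbf E\cos X_1=\mathbf E\cos U_1\to e^{-(e^2-1)/8}$. ∎
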